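# A short proof of the basis theorem for free commutative integro-differential algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Guo and Zheng used Gröbner–Shirshov bases to describe the free commutative integro-differential algebra on a set as an explicit submodule of the free differential Rota–Baxter algebra. We give a short direct proof. Differentiation maps the proposed normal forms of length at least two bijectively onto all proposed normal forms, and its inverse is the integral. The theorem as originally stated, for every ground ring, weight and generating set, is false. We prove it in exactly the cases in which it holds. We also show that a change of ranking gives a basis for all weights and all generating sets over any $\mathbb Q$-algebra.

## 1. Introduction

### 1.1 Setting

Fix a nonzero commutative ring $k$ and a weight $\lambda\in k$. Algebras are commutative and unital, and tensor products are over $k$. A *derivation* is a $k$-linear map $d$ with $d(1)=0$ and

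$$d(uv)=d(u)v+\sigma(u)d(v),\qquad\text{where }\sigma=\mathrm{id}+\lambda d. \tag{1}$$

For an algebra $A$ with a derivation, let

$$R=\bigoplus_{n\ge1}A^{\otimes n}$$

be the free commutative differential Rota–Baxter algebra on $A$, as constructed by Guo and Keigher [5, 6]. Elements of $A^{\otimes n}$ have *length* $n$. We use only the following properties of $R$. It is an algebra containing $A$ as a subalgebra, $d$ extends to a derivation of $R$, and there is a linear operator $P$ on $R$ with

$$aP(w)=a\otimes w,\qquad dP=\mathrm{id},\qquad P(u)P(v)=P\big(uP(v)+P(u)v+\lambda uv\big) \tag{2}$$

for $a\in A$ and $u,v,w\in R$.

Let $I$ be the smallest ideal of $R$ that is stable under $d$ and $P$ and contains all the integration by parts relations

$$\phi(u,v)=P\big(d(u)P(v)\big)-uP(v)+P(uv)+\lambda P\big(d(u)v\big),\qquad u,v\in R.$$

For a direct summand $B$ of the $k$-module $A$, put

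$$F(B)=A\oplus\bigoplus_{n\ge0}A\otimes B^{\otimes n}\otimes A\ \subseteq R.$$

The main case is the algebra of differential polynomials

$$A=k\{X\}=k[x^{(i)}:x\in X,\ i\ge0],\qquad d\,x^{(i)}=x^{(i+1)},$$

on a nonempty totally ordered set $X$. Then $R/I$ is the free commutative integro-differential algebra on $X$. We use two total orders on the variables:

- the *elimination ranking*: $x^{(i)}\prec y^{(j)}$ if $x>y$, or if $x=y$ and $i<j$;
- the *orderly ranking*: $x^{(i)}\prec y^{(j)}$ if $i<j$, or if $i=j$ and $x>y$.

They coincide when $|X|=1$. Write $v'=dv$ for a variable $v$. Both rankings satisfy $v\prec v'$, and $v\prec w$ implies $v'\prec w'$.

The *leader* of a monomial $m\ne1$ is its largest variable $\ell$. Put $m^+=m\ell'/\ell$. The leader of $m^+$ is $\ell'$, so $m\mapsto m^+$ is injective. Call a monomial *functional* if it is not of the form $m^+$. Let $A_f$ be the span of the functional monomials for the elimination ranking, and $A_o$ their span for the orderly ranking.

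In the elimination ranking no variable lies strictly between $v$ and $v'$. Hence $A_f$ is spanned by $1$ and the monomials whose leader lies in $X$ or has exponent greater than one. This ranking is the reverse of the order used in [2, 4], so $A_f$ is their module of functional monomials, as defined in [2, §3.1.2]. (The arXiv text of [4] asks that the monomial, rather than its leader, lie in $X$. Section 4 covers that reading too.)

### 1.2 Previous results

The main theorem of Gao, Guo and Zheng [4, Theorem 1.1] asserts, for well-ordered $X$, that $F(A_f)\to R/I$ is bijective. Equivalently,

$$R=F(A_f)\oplus I. \tag{GGZ}$$

Their proof truncates the order of derivatives, builds a weakly monomial order, proves a Composition–Diamond lemma, checks the compositions, and passes to the limit in the order and in $X$. The method is surveyed in [2] and extended to noncommutative algebras in [3].

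The other known approach to $R/I$ is due to Guo, Regensburger and Rosenkranz [7]. They build a separate algebra from mixable shuffles on a complement of $dA$, define an integral on it, and verify the axioms and the universal property. For $\lambda\ne0$ they require the complement to be closed under multiplication. To obtain (GGZ) in this way one must also compare their model with $F(A_f)$.

Raab and Regensburger [8] extend the second approach, in weight zero, to nonmultiplicative evaluations. They also point out [8, Remark 7] that [2, 3, 4] need the hypothesis $\mathbb Q\subseteq k$.

### 1.3 What is new

Our main contribution is the proof, in Section 2, of the following statement.

**Theorem 1.** *Let $A$ be any $k$-algebra with a derivation of weight $\lambda$. Let $B$ and $C$ be submodules such that $A=k\oplus C$ and*

$$B\oplus C\longrightarrow A,\quad (b,c)\longmapsto b+dc,\quad\text{is bijective.} \tag{H}$$

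*Then $R=F(B)\oplus I$.*

The proof uses only (1) and (2). It needs no order on tensors, no compositions and no truncation. It constructs no second algebra, never expands a shuffle product, and does not require $B$ to be closed under multiplication.

A triangularity argument in Section 3 verifies (H) for differential polynomials. This gives parts (a) and (b) below.

**Theorem 2.** *Let $A=k\{X\}$, where $X$ is a nonempty totally ordered set.*

*(a) If $\mathbb Q\subseteq k$, and either $|X|=1$ or $\lambda$ is nilpotent (for example $\lambda=0$), then* (GGZ) *holds.*

*(b) If $\mathbb Q\subseteq k$, then $R=F(A_o)\oplus I$ for every $X$ and every $\lambda$.*

*(c) In every case not covered by (a), the assertion* (GGZ) *is false.*

Thus the unrestricted statement in [4] cannot be proved, and (a) is its full range of validity. Part (b) supplies a basis of the same shape for all weights and all generating sets. The need for $\mathbb Q\subseteq k$ was noticed in [8]. The obstruction coming from the weight, which already occurs for $k=\mathbb Q$, $\lambda=1$ and $|X|=2$, appears to be new. Proposition 5 determines all pairs $(k,\lambda)$ for which some choice of $B$ works.

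We borrow the idea of splitting off $dA$, and the identity (3) below, from [7]. Functional monomials in one indeterminate appear in [7, 9]. In weight zero, reduction modulo derivatives with respect to a ranking is well known; see [1]. Everything we need beyond (1) and (2) is proved here.

We twice use the fact that $\mathrm{id}+\nu$ is invertible when the linear map $\nu$ is locally nilpotent, with inverse $\sum_{j\ge0}(-\nu)^j$.

## 2. Proof of Theorem 1

Let $J=\bigoplus_{n\ge2}A^{\otimes n}$, the span of the elements $aP(w)$. It is an ideal of $R$, because $R=A+J$ and $P(R)P(R)\subseteq P(R)$. By (1) and (2),

$$\phi(u,v)=(Pd-\mathrm{id})\big(uP(v)\big). \tag{3}$$

Put

$$W=\bigoplus_{n\ge0}B^{\otimes n}\otimes A,\qquad G=A\otimes W,\qquad F=F(B)=A\oplus G.$$

Both $F$ and $G$ are $A$-submodules of $R$, and $W=A\oplus(B\otimes W)\subseteq F$.

**Step 1. The derivation restricts to a bijection $d:G\to F$.**

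The decompositions $A=k\oplus C$ and $A=B\oplus dC$ give

$$G=(1\otimes W)\oplus(C\otimes W),\qquad F=W\oplus(dC\otimes W).$$

Since $d:C\to dC$ is bijective, the rules $1\otimes w\mapsto w$ and $c\otimes w\mapsto dc\otimes w$ define a bijection $\delta:G\to F$. By (1) and (2),

$$d(1\otimes w)=w,\qquad d(c\otimes w)=dc\otimes w+\sigma(c)w.$$

So $d|_G=(\mathrm{id}+\nu)\delta$, where $\nu:F\to F$ vanishes on $W$ and sends $dc\otimes w$ to $\sigma(c)w$. The map $\nu$ lowers length, so $\mathrm{id}+\nu$ is invertible. This proves the claim.

Let $Q:F\to G$ be the inverse of $d|_G$.

**Step 2. Replacing $P$ by $Q$ gives a projection onto $F$.**

Define $\pi:R\to F$ by recursion on length:

$$\pi(a)=a,\qquad \pi(a\otimes w)=a\,Q(\pi w)\qquad(a\in A,\ w\in R).$$

This map is $A$-linear, and $\pi(J)\subseteq G$. It commutes with $d$. This is clear on $A$, and

$$d\pi(a\otimes w)=d(a)\,Q(\pi w)+\sigma(a)\,\pi w=\pi\big(da\otimes w+\sigma(a)w\big)=\pi d(a\otimes w).$$

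For $w\in W$ we have $Qw=1\otimes w$, so induction on length shows that $\pi$ is the identity on $F$. Therefore

$$R=F\oplus N,\qquad N:=\ker\pi .$$

It remains to prove that $N=I$.

**Step 3. A characterization of $N$.**

Call an $A$-submodule $M\subseteq R$ *closed* if

$$z\in J\ \text{ and }\ dz\in M\quad\Longrightarrow\quad z\in M.$$

We claim that *$N$ is the smallest closed submodule.*

If $z\in J$ and $dz\in N$, then $\pi z\in G$ and $d\pi z=\pi dz=0$. Hence $\pi z=0$ by Step 1. So $N$ is closed.

Now let $M$ be closed. We show by induction on length that $z-\pi z\in M$ for all $z\in R$, which gives $N\subseteq M$. For $z\in A$ the difference is zero. For $z=a\otimes w$ we have

$$z-\pi z=a\,(Pw-Q\pi w).$$

The element $Pw-Q\pi w$ lies in $J$, and its derivative $w-\pi w$ lies in $M$ by induction. So this element lies in $M$, and hence so does $z-\pi z$.

**Step 4. $N=I$.**

By (3), $Pdz-z\in I$ for every $z\in J$. Since $P(I)\subseteq I$, it follows that $I$ is closed. Hence $N\subseteq I$.

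Conversely, $N$ is stable under $d$ by Step 2. Being closed, it is stable under $P$, since $Pz\in J$ and $dPz=z$. It also contains every $\phi(u,v)$, since by (3) this element lies in $J$ and has derivative zero. So $I\subseteq N$ once we know that $N$ is an ideal.

The set $S=\{y\in R: yN\subseteq N\}$ is a subalgebra containing $A$. Since $a\otimes w=aP(w)$, the equality $S=R$ will follow from $P(S)\subseteq S$. Fix $y\in S$ and consider the $A$-submodule

$$M=\{z\in N: zP(y)\in N\}.$$

Suppose that $z\in J$ and $dz\in M$. Then $z\in N$ because $N$ is closed, and so $\sigma(z)=z+\lambda dz\in N$. Thus

$$d\big(zP(y)\big)=d(z)P(y)+\sigma(z)y\in N.$$

As $zP(y)\in J$ and $N$ is closed, we get $zP(y)\in N$, that is, $z\in M$. So $M$ is closed, and $M=N$ by Step 3. This says that $P(y)\in S$. ∎

The proof also identifies the operations of $R/I$ on $F$. The product is $\pi(uv)$, the derivation is $d$, and the integral is $Q$.

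## 3. Proof of Theorem 2(a) and (b)

From now on $A=k\{X\}$, and $C$ is the span of the monomials other than $1$. The *type* of a monomial $x_1^{(i_1)}\cdots x_r^{(i_r)}$ is the monomial $x_1\cdots x_r$, and its *total order* is $i_1+\dots+i_r$. For variables $v_1,\dots,v_r$, rule (1) gives

$$d(v_1\cdots v_r)=\sum_{\emptyset\ne T\subseteq\{1,\dots,r\}}\lambda^{|T|-1}\prod_{i\in T}v_i'\prod_{i\notin T}v_i. \tag{4}$$

In particular, $d$ preserves type.

**Lemma 3.** *Let $\mathbb Q\subseteq k$, and let $B$ be the span of the functional monomials for one of the two rankings. If the ranking is the orderly one, or if $\lambda$ is nilpotent, then* (H) *holds.*

*Proof.* Let $e(m)$ be the exponent of the leader of a monomial $m\neq1$. Define a linear map $U:A\to A$ by

$$U|_B=0,\qquad U(m^+)=\frac{dm}{e(m)}-m^+ .$$

The map in (H) is the isomorphism $B\oplus C\to A$ given by $b\mapsto b$ and $m\mapsto e(m)m^+$, followed by $\mathrm{id}+U$. So it suffices to show that $U$ is locally nilpotent.

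Let $m=v_1\cdots v_r$ have leader $\ell$. In (4), the sets $T=\{i\}$ with $v_i=\ell$ contribute $e(m)m^+$. Compared with $m^+$, whose leader is $\ell'$, each remaining term is of one of two kinds.

1. If $|T|=1$, it has the same total order and a smaller leader.
2. If $|T|\ge2$, its total order is larger by $|T|-1<r$, its leader is no larger, and its coefficient is divisible by $\lambda$.

For a monomial $q_0$ of degree $r$, expand $U^j(q_0)$ as a sum over chains $q_0,q_1,\dots,q_j$ of such steps. The monomials in a chain all have the same type. They are distinct, because the leader never rises, the total order never falls, and at least one of the two changes at each step.

For the orderly ranking, only finitely many monomials of this type have leader at most that of $q_0$. If instead $\lambda^s=0$, a chain with nonzero coefficient has fewer than $s$ steps of the second kind. Its total orders then exceed that of $q_0$ by at most $rs$, and again only finitely many monomials can occur. In both cases $U^j(q_0)=0$ for large $j$. ∎

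Theorem 1 and Lemma 3 give Theorem 2(b), and they give Theorem 2(a) for nilpotent $\lambda$. If $|X|=1$, then $A_f=A_o$, so the remaining case of (a) follows from (b). This completes the proof of the basis theorem. ∎

## 4. The hypotheses cannot be weakened

Nothing above depends on this section. We first prove a converse to Theorem 1.

**Lemma 4.** *Let $B$ be a direct summand of $A=k\{X\}$ with $R=F(B)\oplus I$. For every homomorphism from $k$ to a field $K$, condition* (H) *holds for $K\otimes B$ and $K\otimes C$ in $K\{X\}$.*

*Proof.* Tensoring with $K$ preserves direct sums. The image of $K\otimes I$ in $K\otimes R$ is the corresponding ideal over $K$, because $d$ and $P$ are linear and the product and $\phi$ are bilinear. So we may assume that $k=K$.

Suppose that $c\in C$ and $dc\in B$. Then

$$\phi(c,1)=1\otimes dc\otimes1-c\otimes1+1\otimes\sigma(c)$$

lies in $F(B)\cap I=0$. Its component in $C\otimes A$ is $-c\otimes1$, so $c=0$. Hence the map in (H) is injective.

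If it were not surjective, we could enlarge $B$ to a complement $B_1\supsetneq B$ of $dC$. By Theorem 1, $F(B_1)$ would be a complement of $I$ strictly containing the complement $F(B)$. This is impossible. ∎

**Proof of Theorem 2(c).** Suppose first that $k$ does not contain $\mathbb Q$. Then some prime $p$ is not a unit in $k$, so $k$ maps to a field of characteristic $p$. Over that field, (4) gives, for $x\in X$,

$$d(x^p)=\lambda^{p-1}(x')^p\in A_f .$$

So (H) fails, and (GGZ) fails by Lemma 4.

Suppose next that $\lambda$ is not nilpotent and that $X$ contains two elements $x>y$. Some prime ideal of $k$ does not contain $\lambda$, so $k$ maps to a field $K$ in which $\lambda\ne0$. Identify the part of $K\{X\}$ of type $xy$ with $K[s,t]$ by

$$x^{(i)}y^{(j)}\longleftrightarrow s^it^j .$$

The functional monomials for the elimination ranking span $K[s]$, and $d$ acts as multiplication by $s+t+\lambda st$. If $xy'$ lay in $A_f+dC$, there would be polynomials $f$ and $g$ with

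$$t=f(s)+\big(s+(1+\lambda s)t\big)\,g(s,t).$$

Comparing degrees in $t$ forces $g\in K[s]$ and $(1+\lambda s)g=1$, which is impossible. Again (H) fails, and so does (GGZ). ∎

**Remarks.** The last example also refutes the decomposition $A=A_f\oplus dA$ asserted in [4, §5.2]. The argument there treats $A_f+dA$ as if it were a subalgebra.

If one follows the arXiv wording of [4] literally, then $A_f$ is unchanged for $|X|=1$. For $|X|\ge2$ it no longer contains $xy$, and $xy$ occurs in no derivative. By Lemma 4, that version of (GGZ) then fails for every $k$ and $\lambda$. So Theorem 2(a) covers every true case under either reading.

Finally, Theorem 1 applies over every ground ring for which a statement of this shape is possible.

**Proposition 5.** *The algebra $A=k\{X\}$ has a direct summand $B$ with $R=F(B)\oplus I$ if and only if $\lambda k+pk=k$ for every prime number $p$.*

*Proof.* If $\lambda k+pk\ne k$, then $k$ maps to a field in which $\lambda=p=0$. There $d(x^p)=0$, so Lemma 4 excludes every $B$.

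Conversely, assume the condition and use the orderly ranking. Fix a type of degree $r\ge1$. Let $C_v$ be the span of the monomials of this type with leader $v$. It is a free module of finite rank. By (4), $d$ maps $C_v$ into $\bigoplus_{w\preceq v'}C_w$. Let $d_v:C_v\to C_{v'}$ be the top component.

The map $d_v$ is injective modulo every maximal ideal of $k$. Indeed, if $\lambda$ vanishes in the residue field, then that field has characteristic zero and $d_vm=e(m)m^+$. Otherwise, the term of largest total order in $d_v(v_1\cdots v_r)$ is $\lambda^{r-1}v_1'\cdots v_r'$, and distinct monomials give distinct such terms.

So the maximal minors of $d_v$ generate the unit ideal, and $d_v$ has a left inverse by Cramer's rule. Choose a complement of $d_vC_v$ in $C_{v'}$. Let $B$ be the sum of $k$ and, over all types, of these complements and the modules $C_x$ with $x\in X$.

On each type the map in (H) is now block triangular with respect to the leader, with bijective diagonal blocks. Within a type, each leader has only finitely many predecessors. Hence (H) holds, and Theorem 1 applies. ∎

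## References

1. F. Boulier, J. Lallemand, F. Lemaire, G. Regensburger and M. Rosenkranz, *Additive normal forms and integration of differential fractions*, J. Symbolic Comput. 77 (2016), 16–38.
2. X. Gao and L. Guo, *Constructions of free commutative integro-differential algebras*, arXiv:1401.7392.
3. X. Gao, L. Guo and M. Rosenkranz, *Free integro-differential algebras and Gröbner–Shirshov bases*, J. Algebra 442 (2015), 354–396; arXiv:1402.1890.
4. X. Gao, L. Guo and S. Zheng, *Construction of free commutative integro-differential algebras by the method of Gröbner–Shirshov bases*, J. Algebra Appl. 13 (2014), 1350160; arXiv:1302.0041.
5. L. Guo and W. Keigher, *Baxter algebras and shuffle products*, Adv. Math. 150 (2000), 117–149.
6. L. Guo and W. Keigher, *On differential Rota–Baxter algebras*, J. Pure Appl. Algebra 212 (2008), 522–540.
7. L. Guo, G. Regensburger and M. Rosenkranz, *On integro-differential algebras*, J. Pure Appl. Algebra 218 (2014), 456–473; arXiv:1212.0266.
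8. C. G. Raab and G. Regensburger, *The integro-differential closure of a commutative differential ring*, arXiv:2507.07889, version of September 2026.
9. M. Rosenkranz, G. Regensburger, L. Tec and B. Buchberger, *Symbolic analysis for boundary problems: from rewriting to parametrized Gröbner bases*, arXiv:1210.2950.
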